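# The second Weyl term for many-particle quantum graphs with arbitrary measurable interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolte and Kerner constructed two-particle Laplacians on compact metric graphs from measurable boundary data $(P,L)$ and proved the leading term of Weyl's law. We prove the two-term law for the unsmoothed eigenvalue counting function of all these operators, with an explicit second coefficient. We assume no regularity of the data, no condition on the edge lengths and no dynamical hypothesis. The theorem covers any number of particles, Bose and Fermi statistics, contact interactions and unbounded repulsive interactions. The remainder estimate is optimal in this class.

## 1. Introduction

Let $\Gamma$ be a compact metric graph with $E$ edges and total length $\mathcal L$. Bolte and Kerner [1] define two-particle Hamiltonians on $\Gamma$ by a measurable family of projections $P(y)$ and a bounded measurable family of Hermitian matrices $L(y)$. Their spectral theorem [1, Theorem 5.2] states that, for bosons and fermions,
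$$N(\lambda)\sim \frac{\mathcal L^2}{8\pi}\lambda .$$
The proof is by bracketing. It cannot identify a second term, because the two comparison operators have different second terms.

**Previous results.** The leading-order law was extended to contact interactions in [2], and it is the result recorded in the review [3]. Egger [4] expanded the regularised heat trace for a smooth contact interaction on the line.

In the general theory, Ivrii [5] proved the two-term law on smooth domains whose periodic billiard trajectories have measure zero. There are versions for transmission problems (Safarov [6]; see also [7]) and for piecewise smooth boundaries and polyhedra (Vassiliev [8], Ivrii [9]). That theory concerns smooth or piecewise smooth boundary conditions. For rough data, Frank and Larson [10, 11] proved two-term laws on Lipschitz domains with Dirichlet, Neumann or Robin conditions, for Riesz means of positive order. I know of no earlier two-term law for $N(\lambda)$ with a merely measurable projection $P$, even for the mixed Dirichlet–Neumann problem on a square.

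**What is new.** Theorem 1 gives the two-term law for the whole class of [1], and for its many-particle and contact versions. The second coefficient is determined by an effective subspace $K(y)\subset\ker P(y)$, and the formula with $\ker P$ in place of $K$ is false in general. For unequal edge lengths the coefficient depends on more than $\dim K$. It contains a total-reflection phase, of the kind familiar from smooth transmission problems [6, 12].

**Method.** The proof does not propagate waves for the rough operator. We bound $N$ from both sides by the negative indices of finite compressions of the Dirichlet-to-Neumann and Robin-to-Dirichlet maps. This is a variant of Friedlander's counting argument [13]. As in Krein's theory of the spectral shift, we estimate these indices by the argument of a determinant at complex energy. There a Szegő-type limit theorem holds, and it is stable under $L^2$ approximation of the data. We prove it by the classical method of moments, using reflected beams.

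## 2. Setting and results

### 2.1 The operators

Let $d\ge2$ and $n=d-1$. Let $\Omega$ be a disjoint union of finitely many bounded open convex polytopes in $\mathbb R^d$, called *cells*. Its boundary $\partial\Omega$ is the disjoint union of their boundaries.

Fix an open set $Y\subset(0,1)^n$ and injective affine maps $\phi_1,\dots,\phi_m:\mathbb R^n\to\mathbb R^d$. We assume that each *sheet* $\phi_j(Y)$ lies in a facet of a cell, and that the sheets are disjoint and cover $\partial\Omega$ up to a null set. With $G_j$ the linear part of $\phi_j$, put
$$J_j=\det(G_j^TG_j)^{1/2},\qquad |\eta|_j^2=\eta\cdot(G_j^TG_j)^{-1}\eta,\qquad \gamma u=\big(J_j^{1/2}\,u\circ\phi_j\big)_{j=1}^m .$$
Unlabelled norms of functions are $L^2$ norms, and inner products are antilinear in the first argument. The trace theorem gives
$$\|\gamma u\|^2=\|u\|^2_{L^2(\partial\Omega)}\le C\big(\delta\|\nabla u\|^2+\delta^{-1}\|u\|^2\big),\qquad 0<\delta\le1. \tag{1}$$
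Traces are locally in $H^{1/2}$, and every $H^{1/2}$ function with compact support in $Y$ is a trace.

Let $P(y)$ be orthogonal projections and $L(y)$ Hermitian matrices on $\mathbb C^m$, both measurable in $y\in Y$. We assume only that $L(y)\le c_0$ for some constant $c_0\ge0$. Define
$$q(u)=\|\nabla u\|^2-\int_Y\langle\gamma u,L\gamma u\rangle\,dy,\qquad V=\{u\in H^1(\Omega):P\gamma u=0,\ |L|^{1/2}\gamma u\in L^2\}. \tag{2}$$
By (1) and Fatou's lemma, $q$ is closed and semibounded on $V$. Its operator $H$ has compact resolvent by Rellich's theorem. Let $N(\lambda)$ be the number of eigenvalues $\le\lambda$, counted with multiplicity.

### 2.2 The graph models

A *graph cell* is a polytope congruent to an orthogonal product of simplices $\{0<x_1<\dots<x_s<l\}$. The parameters $s\ge1$ and $l>0$ may vary from factor to factor. All the following models have the form (2), with graph cells.

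*Two distinguishable particles* [1]. The cells are the rectangles $(0,l_e)\times(0,l_{e'})$, the set $Y$ is $(0,1)$, and $m=4E^2$. The vector $\gamma\Psi$ is the vector $\Psi_{bv}$ of [1].

*Two bosons or fermions* [1]. Restrict $\sqrt2\,\Psi$ to the rectangles with $e<e'$ and to the triangles $\{0<x_1<x_2<l_e\}$. This map is unitary. Up to signs, the reduced boundary values of [1] are the traces on the $2E^2$ sides other than the diagonals, and the reduced data $(\tilde P,\tilde L)$ act on them. The diagonals have total length $\sqrt2\,\mathcal L$. They carry the Neumann condition for bosons and the Dirichlet condition for fermions.

*$d$ particles with contact interactions* [2, 3]. Cut $\Gamma^d$ wherever a particle is at a vertex or two particles on an edge meet. For identical particles, keep one cell from each permutation orbit. Then $|\Omega|$ equals $\mathcal L^d$ for distinguishable particles and $\mathcal L^d/d!$ for identical ones.

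On each facet, $d-1$ coordinates remain free. Divide each by the length of its edge and sort them. This splits the facet into sheets parametrised by $Y=\{0<y_1<\dots<y_n<1\}$. Vertex conditions, continuity and hard-core conditions, and $\delta$-interactions couple only boundary values with the same $y$. They are therefore of the form (2).

### 2.3 The theorem

Let
$$W=\{f\in H^{1/2}(\mathbb R^n;\mathbb C^m):\ \operatorname{supp}f\Subset Y,\ Pf=0,\ |L|^{1/2}f\in L^2\}.$$
Choose a sequence $f_1,f_2,\dots$ that is $L^2$-dense in $W$, and define the *effective subspace*
$$K(y)=\operatorname{span}\{f_i(y):i\ge1\}\subset\ker P(y).$$
Every $f\in W$ satisfies $f(y)\in K(y)$ a.e., since it is the a.e. limit of a sequence chosen from the $f_i$. So $K$ is independent of the choice, up to null sets. The projection onto $K(y)$ is measurable by Gram–Schmidt. Since $\chi\gamma u\in W$ for $u\in V$ and $\chi\in C_c^\infty(Y)$, we have
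$$\gamma u(y)\in K(y)\quad\text{a.e., for every }u\in V. \tag{3}$$

For $\eta$ outside the glancing set $\mathcal G=\bigcup_j\{|\eta|_j=1\}$, put
$$a(\eta)=\operatorname{diag}(a_j(\eta)),\qquad a_j(\eta)=\begin{cases}\sqrt{|\eta|_j^2-1},&|\eta|_j>1,\\ -i\sqrt{1-|\eta|_j^2},&|\eta|_j<1.\end{cases}$$
For a matrix $A$, let $A_K$ denote its compression to a subspace $K$. Let
$$\Theta(A)=\frac1\pi\sum|\arg\zeta|,$$
where the sum runs over the nonzero eigenvalues $\zeta$ of $A$, with multiplicity, and $\arg$ is the principal argument. Define
$$B=\frac1{(2\pi)^n}\int_Y\int_{\mathbb R^n}\Theta\big(a(\eta)_{K(y)}\big)\,d\eta\,dy .$$
The integrand is at most $m/2$ and vanishes for large $\eta$. Finally, let $c_d$ be $(2\pi)^{-d}$ times the volume of the unit ball of $\mathbb R^d$, and put $\beta=\frac14c_n|\partial\Omega|$.

**Theorem 1.** *Suppose that all cells are graph cells. Then, for all $P$ and $L$ as above,*
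$$N(\lambda)=c_d|\Omega|\,\lambda^{d/2}+(B-\beta)\,\lambda^{(d-1)/2}+o\big(\lambda^{(d-1)/2}\big).$$

The shape of the cells is used only in Lemma 4. The theorem therefore holds for any convex polytopes that satisfy the conclusion of that lemma.

For two particles, $|\eta|_j=|\eta|/\ell_j$, where $\ell_j$ is the length of the $j$-th side. Section 2.2 then gives the following.

**Corollary 2.** *Every operator of [1] satisfies*
$$N(\lambda)=\frac{\mathcal L^2}{4\pi}\lambda+\Big(B-\frac{E\mathcal L}{\pi}\Big)\sqrt\lambda+o(\sqrt\lambda)$$
*for distinguishable particles, and*
$$N(\lambda)=\frac{\mathcal L^2}{8\pi}\lambda+\Big(\tilde B-\frac{E\mathcal L}{2\pi}\pm\frac{\sqrt2\,\mathcal L}{4\pi}\Big)\sqrt\lambda+o(\sqrt\lambda)$$
*for bosons $(+)$ and fermions $(-)$. Here $\tilde B$ is formed from $\tilde P$ on the $2E^2$ non-diagonal sides.*

If all edges have length $l$, then $a$ is scalar on these sides, and $B$ or $\tilde B$ equals $\frac l{2\pi}\int_0^1\dim K(y)\,dy$. In contrast, suppose that $\ell_1<\ell_2$ and that $K$ is spanned by $(\cos\vartheta,\sin\vartheta,0,\dots,0)$. Then
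$$B=\frac{\ell_1}{2\pi}+\frac1{\pi^2}\int_{\ell_1}^{\ell_2}\arctan\left(\tan^2\vartheta\,\sqrt{\frac{1-\eta^2/\ell_2^2}{\eta^2/\ell_1^2-1}}\right)d\eta ,$$
which is strictly increasing in $\vartheta\in(0,\pi/2)$.

**Proposition 3.**

(a) *If $P\in H^{1/2}_{\rm loc}$ and $L\in L^1_{\rm loc}$ on an open subset of $Y$ of full measure, then $K=\ker P$ a.e.*

(b) *For every $\varepsilon>0$ there is a $P$ that vanishes outside a set of measure at most $\varepsilon$ and has $K=0$ a.e.*

(c) *For every positive function $\varrho(k)\to0$ there is an operator of [1], for two distinguishable particles on an interval, whose remainder in Corollary 2 at $\lambda=k^2$ is not $O(k\varrho(k))$.*

## 3. The reference operators

Let $N_D$ be the Dirichlet counting function of $\Omega$. For a constant $\sigma\le0$, let $N_\sigma$ be the counting function of the form
$$q_\sigma(u)=\|\nabla u\|^2+\sigma\|\gamma u\|^2\quad\text{on }H^1(\Omega).$$
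The next lemma is a classical kind of lattice point count.

**Lemma 4.** *For graph cells,*
$$N_D(k^2)=c_d|\Omega|k^d-\beta k^n+o(k^n),\qquad N_\sigma(k^2)=c_d|\Omega|k^d+\beta k^n+o(k^n).$$

*Proof.* It suffices to treat one cell, with factors $(s_i,l_i)$. Put $v=\prod l_i^{s_i}$ and $\nu=\prod s_i!$. Then
$$|\Omega|=\frac v\nu,\qquad |\partial\Omega|=\frac1\nu\sum_i\frac v{l_i}\,s_i\big(2+\sqrt2\,(s_i-1)\big).$$
Signed permutations within the factors form a group of order $2^d\nu$, acting on the lattice $\Lambda=\prod_i(\frac\pi{l_i}\mathbb Z)^{s_i}$. By reflection, the Neumann eigenfunctions are symmetrised products of cosines, one for each orbit. The Dirichlet eigenfunctions are antisymmetrised products of sines, one for each free orbit. The orbit of $\xi$ has eigenvalue $|\xi|^2$.

The mirrors are the hyperplanes $\xi_a=0$, and $\xi_a=\pm\xi_b$ within a factor. Let $A(k)$ count the lattice points with $|\xi|\le k$, and let $A'(k)$ be the sum of the corresponding counts over the mirrors. Only $O(k^{d-2})$ of these points lie on two mirrors. Hence $N_0(k^2)$ and $N_D(k^2)$ are respectively
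$$(2^d\nu)^{-1}\big(A(k)\pm A'(k)\big)+O(k^{d-2}).$$
Landau's theorem [14] says that $A(k)$ is the volume of the ball divided by the covolume of $\Lambda$, up to $O(k^{d-2+2/(d+1)})=o(k^n)$. Counting on the mirrors to leading order gives
$$A'(k)\sim2^nc_nk^n\sum_i\frac v{l_i}\Big(s_i+\frac{s_i(s_i-1)}{\sqrt2}\Big)=2^d\nu\,\beta k^n .$$
This proves the formulas for $N_D$ and $N_0$.

Now let $\sigma<0$. Clearly $N_\sigma\ge N_0$. Let $(k_i^2,u_i)$ be the normalised Neumann eigenpairs; the $u_i$ are uniformly bounded. Let $Z$ be the closed span of the $u_i$ with $k_i>k+\varepsilon$, with squared norm $q_0(u)-k^2\|u\|^2$. By min–max, $N_\sigma(k^2)-N_0((k+\varepsilon)^2)$ is at most the number of singular values of $\gamma:Z\to L^2$ that are $\ge|\sigma|^{-1/2}$.

On the part of $Z$ with $k_i>2k$, the norm of $\gamma$ is $O(k^{-1/2})$, by (1) with $\delta=1/k$. On the remaining part, its squared Hilbert–Schmidt norm is at most
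$$\sum_{k+\varepsilon<k_i\le2k}\frac C{k_i^2-k^2}\le C_\varepsilon k^{n-1}\log k,$$
because each unit interval in $[k,2k]$ contains $O(k^n)$ of the $k_i$. So the number of such singular values is $o(k^n)$. Let $\varepsilon\to0$. ∎

## 4. Boundary operators at complex energy

We treat two cases in parallel. In case $+$ we take $\sigma=0$, and in case $-$ we take $\sigma=-c_0$.

Let $k$ be large. Suppose that $u\in H^1(\Omega)$ solves $(-\Delta-z)u=kr$, with *residual* $r\in L^2$. Its *Cauchy data* are $f=\gamma u$ and the functional $g$ defined by
$$q_\sigma(v,u)-z\langle v,u\rangle=k\langle\gamma v,g\rangle+k\langle v,r\rangle\qquad(v\in H^1(\Omega)). \tag{4}$$
For smooth $u$ this means $g=k^{-1}\gamma(\partial_{\rm out}u+\sigma u)$, where $\partial_{\rm out}$ is the outward normal derivative.

Using solutions with $r=0$, define
$$X^+(z):f\mapsto g,\qquad X^-(z):g\mapsto f.$$
These maps are holomorphic in $z$ off the Dirichlet spectrum and the spectrum of $q_\sigma$, respectively. Taking $v=u$ in (4) shows that they are symmetric for real $z$, and that
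$$\pm\operatorname{Im}\langle e,X^\pm(z)e\rangle\le0\qquad(\operatorname{Im}z>0). \tag{5}$$

In the rest of Sections 4–7,
$$z=k^2+i\tau k,\qquad \tau>0\text{ fixed}.$$
Constants may depend on $\tau$ but not on $k$. Let $\alpha_j(\eta)=(|\eta|_j^2-1-i\tau/k)^{1/2}$ with $\operatorname{Re}\alpha_j>0$, and let $\alpha=\operatorname{diag}(\alpha_j)$. Write $D=-i\nabla$. Using the unitary Fourier transform, define
$$\|e\|_\pm^2=\sum_j\int|\alpha_j(\xi/k)|^{\pm1}|\hat e_j(\xi)|^2\,d\xi .$$
These are mutually dual norms on $H^{\pm1/2}(\mathbb R^n;\mathbb C^m)$. Since $|\alpha_j|\ge(\tau/k)^{1/2}$,
$$\|e\|_\pm\le Ck^{1/4}\big(\|e\|+k^{-1}\|\nabla e\|\big). \tag{6}$$

**Lemma 5.** *Let $\chi\in C_c^\infty(Y)$, and let $S\subset Y$ be compact.*

(i) *If $\operatorname{supp}e\subset S$, then $\|\chi X^\pm e\|_\mp\le C_{\chi,S}\|e\|_\pm$.*

(ii) *In (4), if $f=0$ then $\|\chi g\|_-\le C_\chi\|r\|$, and if $g=0$ then $\|\chi f\|_+\le C_\chi\|r\|$.*

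*Proof.* Put $[u]=\|u\|+k^{-1}\|\nabla u\|$, and take $v=u$ in (4). The imaginary part gives $\tau\|u\|^2\le|\langle f,g\rangle|+\|u\|\|r\|$. The real part and (1) then give
$$[u]^2\le C\big(|\langle f,g\rangle|+\|r\|^2\big). \tag{7}$$

Near sheet $j$, use Euclidean coordinates $(x',t)$ in which the cell lies in $t>0$. Identify functions of $y$ unitarily with functions of $x'$. Let $\tilde u=\chi(x')\theta(t)u$, where $\theta=1$ near $0$ and $\theta$ has small support. On the half-space,
$$(-\Delta-z)\tilde u=k\tilde r,\qquad\|\tilde r\|\le C([u]+\|r\|),\qquad-\partial_t\tilde u|_{t=0}=\chi(kg_j-\sigma f_j).$$
Take the Fourier transform in $x'$, and test against $e^{-\kappa t}$ with $\kappa=(|\xi'|^2-z)^{1/2}=k\alpha_j$. This gives
$$(\alpha_j+\sigma/k)\widehat{\chi f_j}-\widehat{\chi g_j}=\int_0^\infty e^{-\kappa t}\,\widehat{\tilde r}(\xi',t)\,dt .$$
Since $2\operatorname{Re}\kappa\,|\operatorname{Im}\kappa|=\tau k$, we have $\int_0^\infty|e^{-\kappa t}|^2dt\le|\alpha_j|/\tau$. By Cauchy–Schwarz and Plancherel,
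$$\big\|(\alpha(D/k)+\sigma/k)\chi f-\chi g\big\|_-\le C([u]+\|r\|).$$
For large $k$, $|\alpha_j+\sigma/k|$ is comparable to $|\alpha_j|$. Hence
$$\|\chi g\|_-\le C\big(\|\chi f\|_++[u]+\|r\|\big),\qquad\|\chi f\|_+\le C\big(\|\chi g\|_-+[u]+\|r\|\big). \tag{8}$$
Part (ii) follows from (7) and (8).

For (i), choose $\chi_0\in C_c^\infty(Y)$ equal to $1$ near $S\cup\operatorname{supp}\chi$. By (7), and (8) for $\chi_0$,
$$[u]^2\le C\|e\|_\pm\|\chi_0X^\pm e\|_\mp\le C\|e\|_\pm\big(\|e\|_\pm+[u]\big).$$
Thus $[u]\le C\|e\|_\pm$, and (8) gives (i) for $\chi_0$.

To pass to $\chi$, note that $|\alpha_j(\eta)|^2\ge c(1+|\eta|)/k$. This implies
$$|\alpha_j(\eta+\xi/k)|\le C(1+|\xi|)\,|\alpha_j(\eta)|. \tag{9}$$
By (9) and Young's inequality, multiplication by $\chi$ is bounded in both norms $\|\cdot\|_\pm$, uniformly in $k$. ∎

## 5. Almost no branching ray returns

Let $\rho=(y,\eta)\in Y\times\mathbb R^n$ with $|\eta|_j<1$. There is a unique inward unit vector $\xi$ at $\phi_j(y)$ with $G_j^T\xi=\eta$. Follow the ray in direction $\xi$ until it leaves the cell; we call this segment a *flight*. If the flight ends at a point $\phi_{j'}(y')$ of a sheet, put
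$$\mathcal F_{jj'}(\rho)=(y',G_{j'}^T\xi).$$
By convexity the flight ends transversally. So $\mathcal F_{jj'}$ is a diffeomorphism between open sets, with inverse given by following the ray backwards. Continuing from sheet $j'$ produces the ordinary billiard trajectory in the cell.

Call $\rho$ *regular* if, for each $j$ with $|\eta|_j<1$, the billiard trajectory starting from sheet $j$ has two properties: all its reflections occur in sheets, and its flight lengths do not tend to zero. The coordinates $(y',\eta')$ of the reflections of these trajectories are the *successors* of $\rho$. Iterated successors are *descendants*. Call $\rho$ *good* if it and all its descendants are regular, and it is not its own descendant.

**Lemma 6.** *Almost every $\rho\in Y\times\mathbb R^n$ is good.*

*Proof.* From a given point, the directions of flights ending outside the sheets form a null set. The ordinary billiard map preserves the finite measure $dy\,d\eta$ on $\bigsqcup_j\{|\eta|_j<1\}$. So almost every trajectory has all its reflections in sheets. Apply Poincaré recurrence to the sets where the flight length exceeds $1/i$, for $i=1,2,\dots$. It follows that almost every $\rho$ is regular.

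The preimages of the nonregular set under the countably many compositions of the maps $\mathcal F_{jj'}$ are also null. It remains to show that a nonempty composition $\mathcal F_{j_sj_s'}\circ\dots\circ\mathcal F_{j_1j_1'}$ has a null set of fixed points.

A fixed point gives a closed orbit $(y_i,\eta_i)$, $i\in\mathbb Z/s\mathbb Z$, with flight directions $\xi_i$. Consider the convex function
$$\mathcal S(y_1,\dots,y_s)=\sum_i|\phi_{j_i'}(y_i)-\phi_{j_i}(y_{i-1})|$$
on $\mathbb R^{ns}$. At the orbit,
$$\nabla_{y_i}\mathcal S=G_{j_i'}^T\xi_i-G_{j_{i+1}}^T\xi_{i+1}=\eta_i-\eta_i=0.$$
So the orbit minimises $\mathcal S$. The midpoint of two such orbits is also a minimiser. This forces equality in the triangle inequality in each summand, so the two orbits have the same directions $\xi_i$. Thus all fixed points of the composition have the same $\eta$, and they form a null set. ∎

## 6. Wave packets

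Put $h=k^{-1/3}$. A *packet* at $\rho=(y_0,\eta)$ is a family of vector-valued functions
$$p(y)=h^{-n/2}\,b_k\big((y-y_0)/h\big)\,e^{ik\eta\cdot(y-y_0)}, \tag{10}$$
where the $b_k$ have a common compact support and each derivative is bounded uniformly in $k$. We use packets on $\mathbb R^n$ and on the torus $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n\supset Y$. They have the following properties.

**(P1)** For every multi-index $\nu$, $\|(D/k-\eta)^\nu p\|=O(h^{2|\nu|})$. Hence, for $\psi\in C_c^\infty(\mathbb R^n)$, the difference $\psi(D/k)p-\psi(\eta)p$ is $O(h^2)$ in the norm $\|\cdot\|+k^{-1}\|\nabla\cdot\|$.

**(P2)** For smooth $F$, $Fp=F(y_0)p+hp'$, where $p'$ is a packet at $\rho$.

**(P3)** The inner product of packets at distinct points tends to zero. This follows from disjoint supports or from (P1).

Write $\approx$ for equality up to $h$ times a finite sum of packets at points of $Y\times\mathbb R^n$. By (6), such errors are $O(k^{-1/12})$ in both norms $\|\cdot\|_\pm$.

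**Lemma 7.** *Let $\rho=(y_0,\eta)$ be regular, with $\eta\notin\mathcal G$. Let $p$ be a $\mathbb C^m$-valued packet at $\rho$, let $\chi\in C_c^\infty(Y)$, and let $\varepsilon>0$. Then there are finitely many packets $p_l$ at successors of $\rho$ such that*
$$\limsup_{k\to\infty}\Big\|\chi\Big(X^\pm p-a(\eta)^{\pm1}p-\sum_lp_l\Big)\Big\|_\mp\le\varepsilon .$$

*Proof.* We may assume that only component $j$ of $p$ is nonzero. It suffices to construct $u$, with $\limsup\|r\|$ as small as we please, whose Cauchy data satisfy
$$\begin{aligned}&f\approx p,&&g\approx a_j(\eta)p+\textstyle\sum p_l&&\text{in case }+,\\&f\approx p+\textstyle\sum p_l,&&g\approx a_j(\eta)p&&\text{in case }-.\end{aligned} \tag{11}$$
Indeed, subtract from $u$ the solution with the same residual and with $f=0$ (case $+$) or $g=0$ (case $-$). Lemma 5(ii) bounds the resulting change in the other datum by $C_\chi\|r\|$. Lemma 5(i) disposes of the error in the prescribed datum. In case $-$, divide by $a_j(\eta)$.

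*The case $|\eta|_j>1$.* In the coordinates of Lemma 5, take
$$u=p_j(x')\,e^{-ka_j(\eta)t}\,\theta(t).$$
The terms of order $k^2$ in $(\Delta+z)u$ cancel. The remaining terms have norm $O(kh^{-1}k^{-1/2})=o(k)$. So $\|r\|\to0$, and (11) holds with no $p_l$.

*The case $|\eta|_j<1$.* Let $x_0=\phi_j(y_0),x_1,x_2,\dots$ be the boundary points of the billiard trajectory. Let $\xi$ be its initial direction and $t_l$ its length up to $x_l$. By regularity there is $\delta>0$ such that $t_{l+1}-t_l>3\delta$ for infinitely many $l$. In particular $t_l\to\infty$.

Choose such an index $l_*$. Let $\theta(t)$ equal $1$ for $t\le t_{l_*}+\delta$ and $0$ for $t\ge t_{l_*}+2\delta$, with derivative bounds depending only on $\delta$. For $x\in\mathbb R^d$, define $y(x)$ by $x-\phi_j(y(x))\in\mathbb R\xi$, and put $t(x)=\xi\cdot(x-x_0)$. With $b_k$ the profile of $p_j$, set
$$U_0(x)=J_j^{-1/2}h^{-n/2}\,b_k\big((y(x)-y_0)/h\big)\,\theta(t(x))\,e^{i\sqrt z\,t(x)} .$$
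Here $\sqrt z=k+i\tau/2+O(1/k)$. Let $R_l$ be the reflection in the facet containing $x_l$. Define
$$U_l=\mp\,U_{l-1}\circ R_l,\qquad u=\sum_{l=0}^{l_*}U_l$$
on the cell, and put $u=0$ on the other cells.

The function $U_l$ is supported in a tube of radius $O(h)$ about the line through $x_l$ and $x_{l+1}$. By convexity and transversality, for small $h$ this tube meets the cell only within $O(h)$ of the flight. It meets the boundary only within $O(h)$ of $x_l$ and $x_{l+1}$. Moreover, $U_{l_*}$ vanishes near $x_{l_*+1}$.

On sheet $j$ we have $t(\phi_j(y))=\eta\cdot(y-y_0)$, and the outward normal component of $i\xi$ is $a_j(\eta)$. So near $x_0$, the term $U_0$ contributes $f\approx p$ and $g\approx a_j(\eta)p$.

Near $x_l$, for $1\le l\le l_*$, the pair $U_{l-1}+U_l$ has zero trace in case $+$ and zero normal derivative in case $-$. Its other Cauchy datum has the form (10), at the corresponding successor of $\rho$. Since $\sigma f/k\approx0$, this proves (11).

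Finally we estimate the residual. The profile in $U_0$ is constant along $\xi$. Hence $(\Delta+z)U_0$ consists of a transverse Laplacian of the profile and a term containing $\theta''+2i\sqrt z\,\theta'$. The transverse terms contribute $O(h^{-2})=o(k)$ to $\|(\Delta+z)u\|$. Inside the cell, the second kind of term occurs only for $l=l_*$. Therefore
$$\limsup_{k\to\infty}\|r\|\le Ce^{-\tau t_{l_*}/2},$$
with $C$ independent of $l_*$. Take $l_*$ large. ∎

## 7. A Szegő theorem

Let $F$ be an $m\times m'$ matrix function with compact support in $Y$. Assume $F\in H^{1/2}$ in case $+$ and $F\in L^2$ in case $-$. Let $\psi\in C_c^\infty(\mathbb R^n\setminus\mathcal G)$ be real. On $L^2(\mathbb T^n;\mathbb C^{m'})$ define
$$T=F\,\psi(D/k),\qquad M(z)=T^*X^\pm(z)\,T ,$$
where the adjoint refers to the $L^2$ pairing. We may replace $X^\pm$ here by $\chi X^\pm$, for any $\chi\in C_c^\infty(Y)$ equal to $1$ near $\operatorname{supp}F$.

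Let $\mathcal E_k$ be the span of the Fourier modes $\nu\in\mathbb Z^n$ with $\psi(\nu/k)\ne0$. Then $M$ is a matrix on $\mathcal E_k$, extended by zero. We have $\dim\mathcal E_k\le C_0k^n$, where $C_0$ depends only on $\psi$ and $m'$. Put
$$\mu(y,\eta)=\psi(\eta)^2F(y)^*a(\eta)^{\pm1}F(y).$$

For a matrix $A$ with $\pm\operatorname{Im}A\le0$ and a number $w$ with $\pm\operatorname{Im}w>0$, let
$$\Phi(A,w)=\operatorname{Tr}\operatorname{Log}(1-A/w).$$
The spectrum of $1-A/w$ avoids $(-\infty,0]$, so $\Phi$ is holomorphic in $A$ and $w$. We have $\|(w-A)^{-1}\|\le|\operatorname{Im}w|^{-1}$. Differentiating along a segment therefore gives the trace-norm bound
$$|\Phi(A,w)-\Phi(A',w)|\le\frac{\|A-A'\|_1}{|\operatorname{Im}w|} . \tag{12}$$

**Proposition 8.** *For every $\tau>0$ and every $w$ with $\pm\operatorname{Im}w>0$,*
$$\lim_{k\to\infty}k^{-n}\,\Phi\big(M(k^2+i\tau k),w\big)=(2\pi)^{-n}\iint\Phi(\mu(y,\eta),w)\,dy\,d\eta .$$

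*Proof. Step 1: reduction to smooth $F$.* Regard $T$ as a map into the space with norm $\|\cdot\|_\pm$, and let $F_j$ be row $j$ of $F$. Then
$$\|T\|_{HS}^2=(2\pi)^{-n}\sum_j\int|\hat F_j(\xi)|^2\sum_{\nu}\psi(\nu/k)^2\,\big|\alpha_j((\xi+\nu)/k)\big|^{\pm1}\,d\xi .$$
In case $+$, the inner sum is at most $Ck^n(1+|\xi|/k)$.

In case $-$, (9) shows that $|\alpha_j|$ varies by a bounded factor on cubes of side $1/k$. So the inner sum is at most $Ck^n$ times the integral of $\big||\eta|_j^2-1\big|^{-1/2}$ over a ball of fixed radius. That integral is bounded independently of the centre of the ball. In both cases,
$$\limsup_{k\to\infty}k^{-n}\|T\|_{HS}^2\le C\|F\|^2 .$$

Let $F'$ be a mollification of $F$, with all supports in a fixed compact subset of $Y$. Let $M'$ be the corresponding operator. By Lemma 5(i),
$$\limsup_{k\to\infty}k^{-n}\|M-M'\|_1\le C\big(\|F\|+\|F'\|\big)\|F-F'\| .$$
The same bound holds for $\iint\|\mu-\mu'\|_1$. By (5) and (12), we may assume from now on that $F\in C_c^\infty(Y)$.

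*Step 2: uniform boundedness.* The weights $|\alpha_j|^{\pm1}$ are uniformly bounded on a small neighbourhood of $\operatorname{supp}\psi$. For $\xi/k$ outside this neighbourhood, the rapid decay of $\hat F$ gives $|\widehat{Tc}(\xi)|\le C_s(k+|\xi|)^{-s}\|c\|$ for every $s$. Hence $\|Tc\|_\pm\le C\|c\|$. By duality, $\|T^*e\|\le C\|e\|_\mp$. Lemma 5(i) now gives $\|M\|\le C$.

*Step 3: action on packets.* Let $p$ be a packet at $\rho=(y,\eta)$. By (P1) and (6),
$$\|Tp-\psi(\eta)Fp\|_\pm\to0 .$$
If $y\notin Y$ or $\psi(\eta)=0$, it follows that $\|Mp\|\to0$; in this case also $\mu(\rho)=0$.

Otherwise, suppose that $\rho$ is regular. Apply Lemma 7 to $\psi(\eta)Fp$, and then apply $T^*=\psi(D/k)F^*$, using (P1) and (P2). This gives
$$Mp=\mu(\rho)p+(\text{finitely many packets at successors of }\rho)+\text{error},$$
where the $\limsup$ of the norm of the error can be made arbitrarily small.

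If $\rho$ is good, we can iterate this, because $\|M\|\le C$. Thus $M^sp$ equals $\mu(\rho)^sp$ plus finitely many packets at descendants of $\rho$, up to an arbitrarily small error. No descendant equals $\rho$. By (P3) and Lemma 6,
$$\langle p,M^sp\rangle-\langle p,\mu(\rho)^sp\rangle\to0 \tag{13}$$
for almost every $\rho\in\mathbb T^n\times\mathbb R^n$ and every $s\ge1$.

*Step 4: moments.* Fix a scalar $b\in C_c^\infty(\mathbb R^n)$ with $\|b\|=1$. Let $p_{\rho,i}$ be the packet at $\rho$ with profile $b$ in component $i$. Plancherel's theorem in $\eta$ gives the coherent-state identity
$$k^{-n}\operatorname{Tr}M^s=(2\pi)^{-n}\int_{\mathbb T^n\times\mathbb R^n}\sum_i\langle p_{\rho,i},M^sp_{\rho,i}\rangle\,d\rho .$$
The first estimate in (P1) is uniform in $\rho$ for these packets. So the projection of $p_{\rho,i}$ onto $\mathcal E_k$ has norm at most $C(1+|\eta|)^{-n-1}$. Dominated convergence and (13) give
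$$k^{-n}\operatorname{Tr}M^s\to(2\pi)^{-n}\iint\operatorname{Tr}\mu^s\,dy\,d\eta .$$

Since $|\operatorname{Tr}M^s|\le C_0k^nC^s$, the power series of the logarithm proves the proposition for large $|w|$. By (12), $|k^{-n}\Phi(M,w)|\le C/|\operatorname{Im}w|$. Vitali's theorem extends the convergence to the whole half-plane. ∎

## 8. Proof of Theorem 1

### 8.1 Two matrix identities

Fix $\eta\notin\mathcal G$ and write $a=a(\eta)$. The numerical range of $a$ lies in the closed fourth quadrant with $0$ removed. That of $a^{-1}$ lies in the closed first quadrant with $0$ removed. On matrices of either kind, $\mp\pi\Theta$ is a continuous branch of $\arg\det$. We claim that
$$\Theta(F^*a^{\pm1}F)=\Theta\big((a^{\pm1})_{\operatorname{ran}F}\big), \tag{14}$$
$$\Theta(a_K)+\Theta\big((a^{-1})_{K^\perp}\big)=\Theta(a)=\tfrac12\#\{j:|\eta|_j<1\}. \tag{15}$$

For (14), let $S$ be the restriction of $(FF^*)^{1/2}$ to $\operatorname{ran}F$. The nonzero eigenvalues of $F^*a^{\pm1}F$ are the eigenvalues of $S(a^{\pm1})_{\operatorname{ran}F}S$. Deforming $S$ to the identity through positive matrices does not change $\arg\det$.

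For (15), use Jacobi's identity $\det A_K=\det A\cdot\det\big((A^{-1})_{K^\perp}\big)$. Follow the arguments of the three determinants along $A=1-t+ta$, for $0\le t\le1$.

Put $B^+=B$ and
$$B^-=(2\pi)^{-n}\iint\Theta\big((a(\eta)^{-1})_{K(y)^\perp}\big)\,dy\,d\eta .$$
The ellipsoid $\{|\eta|_j<1\}$ has volume $(2\pi)^nc_nJ_j$, and $\sum_jJ_j|Y|=|\partial\Omega|$. So (15) gives
$$B^++B^-=2\beta. \tag{16}$$

### 8.2 Index inequalities

Let $\lambda$ be real and outside the spectra of $H$ and the two reference operators. Write $n_-$ for the number of negative eigenvalues of a Hermitian matrix.

*Case $+$.* Take $F=(f_1,\dots,f_{m'})$, with the $f_i$ of Section 2.3. Then $\operatorname{ran}T\subset W$. Put
$$M^+=M-k^{-1}T^*LT .$$
The correction is Hermitian, and its trace norm is at most $k^{-1}\||L|^{1/2}T\|_{HS}^2=O(k^{n-1})$. By (12), Proposition 8 also holds for $M^+$.

For $c\in\mathcal E_k$, let $u_c$ solve $(-\Delta-\lambda)u_c=0$ with trace $Tc$. Then $u_c\in V$ and
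$$q(u_c)-\lambda\|u_c\|^2=k\langle c,M^+(\lambda)c\rangle .$$
Moreover, $u_c$ is orthogonal to $H_0^1(\Omega)$ with respect to the form $q-\lambda$. The space $H_0^1(\Omega)$ contains a negative subspace of dimension $N_D(\lambda)$ for this form. By min–max,
$$n_-(M^+(\lambda))\le N(\lambda)-N_D(\lambda). \tag{17}$$

*Case $-$.* Fix a compact set $S\subset Y$. Let $F(y)$ be the projection onto $K(y)^\perp$ for $y\in S$, and $0$ otherwise. Put $M^-=M$.

Let $u_c$ solve (4) with $z=\lambda$, $r=0$ and $g=Tc$. Then
$$q_\sigma(u_c)-\lambda\|u_c\|^2=k\langle c,M^-(\lambda)c\rangle .$$
By (3) and (4), $u_c$ is orthogonal to $V$ with respect to $q_\sigma-\lambda$. Since $q_\sigma\le q$ on $V$, the space $V$ contains a negative subspace of dimension $N(\lambda)$ for this form. Hence
$$n_-(M^-(\lambda))\le N_\sigma(\lambda)-N(\lambda). \tag{18}$$

### 8.3 From complex to real energy

Fix $\varepsilon>0$, and put
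$$\Delta_k^+=N(k^2+\varepsilon k)-N_D(k^2-\varepsilon k),\qquad\Delta_k^-=N_\sigma(k^2+\varepsilon k)-N(k^2-\varepsilon k).$$
Both are nonnegative. For fixed $k$ and $w$, the function
$$\Xi(z)=\mp\frac1\pi\operatorname{Im}\Phi(M^\pm(z),w)$$
is harmonic in $\operatorname{Im}z>0$ and satisfies $|\Xi|\le C_0k^n$. It extends continuously to the real axis outside a discrete set. It is therefore the Poisson integral of its boundary values.

For real $x$, the number $\mp\pi^{-1}\operatorname{Im}\operatorname{Log}(1-x/w)$ is at most $1$ if $x<0$, and at most $0$ if $x\ge0$. Thus $\Xi(\lambda)\le n_-(M^\pm(\lambda))$. By (17) and (18), $\Xi(\lambda)\le\Delta_k^\pm$ for almost every $\lambda$ with $|\lambda-k^2|\le\varepsilon k$.

The Poisson kernel at $k^2+i\tau k$ has mass at most $\tau/\varepsilon$ outside this interval. Hence
$$\Xi(k^2+i\tau k)\le\Delta_k^\pm+C_0k^n\,\tau/\varepsilon .$$
Divide by $k^n$ and apply Proposition 8. Neither its limit nor $C_0$ depends on $\tau$, so we may then let $\tau\to0$:
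$$\liminf_{k\to\infty}k^{-n}\Delta_k^\pm\ge(2\pi)^{-n}\iint\mp\frac1\pi\operatorname{Im}\Phi(\mu,w)\,dy\,d\eta .$$

Now take $w=-\delta\pm i\delta^2$ and let $\delta\downarrow0$. The integrand is bounded by $m'$ and has fixed compact support. It tends to $\Theta(\mu)$: a zero eigenvalue contributes $0$, and the contribution of a nonzero eigenvalue $\zeta$ tends to $|\arg\zeta|/\pi$. By (14), $\Theta(\mu)=\Theta\big((a^{\pm1})_{\operatorname{ran}F(y)}\big)$ wherever $\psi(\eta)\ne0$.

Let the set $\{\psi\ne0\}$ exhaust $\mathbb R^n\setminus\mathcal G$. In case $+$, let $m'\to\infty$; for almost every $y$, $\operatorname{ran}F(y)$ eventually equals $K(y)$. In case $-$, let $S$ exhaust $Y$. Dominated convergence gives
$$\liminf_{k\to\infty}k^{-n}\Delta_k^\pm\ge B^\pm\qquad\text{for every }\varepsilon>0. \tag{19}$$

Use (19) with $\lambda=k^2+\varepsilon k$ in case $+$, and with $\lambda=k^2-\varepsilon k$ in case $-$. Together with Lemma 4, this gives
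$$B^+-\beta-C\varepsilon-o(1)\le\frac{N(\lambda)-c_d|\Omega|\lambda^{d/2}}{\lambda^{n/2}}\le\beta-B^-+C\varepsilon+o(1),$$
where $C$ depends only on $d$ and $|\Omega|$. By (16), $\beta-B^-=B^+-\beta=B-\beta$. Letting $\varepsilon\to0$ proves Theorem 1. ∎

## 9. Proof of Proposition 3

(a) Let $\chi$ be smooth and compactly supported in the given open set, and let $v\in\mathbb C^m$. Then $\chi(1-P)v\in W$. Countably many such functions span $\ker P(y)$ for almost every $y$.

For (b) and (c) we use an elementary inequality. Suppose that $f$ vanishes on a subset of relative measure $\theta$ of a cube $Q$ of side $\delta$. Averaging $|f(y)-f(y')|^2$ over $y'$ in this subset gives
$$\int_Q|f|^2\le\frac{C\delta}\theta\int_Q\int_Q\frac{|f(y)-f(y')|^2}{|y-y'|^{n+1}}\,dy\,dy' . \tag{20}$$

(b) We may assume $\varepsilon<1$. For each $i\ge1$, tile $\mathbb R^n$ by the standard cubes of side $4^{-i}$. In each cube take the concentric open cube of relative measure $\varepsilon2^{-i}$. Let $U$ be the union of all these smaller cubes, intersected with $Y$. Then $|U|\le\varepsilon$.

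Take $P$ to be the identity on $U$ and $0$ elsewhere. By (20), every $f\in W$ satisfies $\|f\|^2\le C\varepsilon^{-1}2^{-i}\|f\|_{H^{1/2}}^2$ for all $i$. So $W=0$ and $K=0$.

(c) Let $\Omega=(0,1)^2$ and $L=0$. For an open set $O\subset(0,1)$, take $P=\operatorname{diag}(1_{(0,1)\setminus O},1,1,1)$. Then $K=\ker P$, because $W$ contains $C_c^\infty(O)$ in its first component. Corollary 2 reads
$$N_O(k^2)=\frac{k^2}{4\pi}+\frac{|O|-2}{2\pi}\,k+R_O(k),\qquad R_O(k)=o(k).$$

We construct $O$ from integers $n_1,n_2,\dots$ as follows. Divide $(2^{-i},2^{1-i})$ into $n_i$ equal intervals and keep the open left half of each. Let $O_i$ be the union of the intervals kept at stages $1,\dots,i$, and let $O=\bigcup O_i$. Then $|O|-|O_i|=2^{-i-1}$.

Given $n_1,\dots,n_i$, choose $k_i\ge i$ such that
$$\varrho(k_i)\le4^{-i},\qquad|R_{O_i}(k_i)|\le4^{-i}k_i .$$
We claim that $N_O(k_i^2)=N_{O_i}(k_i^2)$ whenever all later $n_j$ exceed some threshold.

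The inequality $\ge$ always holds. If the claim failed, there would be a sequence of choices with $\inf_{j>i}n_j\to\infty$, each admitting $N_{O_i}(k_i^2)+1$ orthonormal eigenfunctions with eigenvalues $\le k_i^2$. Along a subsequence, these functions converge weakly in $H^1$, and strongly in $L^2(\Omega)$ and $L^2(\partial\Omega)$. By (20), the limiting traces vanish on $(0,2^{-i})$. The limits therefore span a subspace of the form domain for $O_i$, of dimension $N_{O_i}(k_i^2)+1$, on which $q(u)\le k_i^2\|u\|^2$. This contradicts min–max and proves the claim.

Choose each $n_j$ above all the earlier thresholds. Then
$$R_O(k_i)=R_{O_i}(k_i)-\frac{2^{-i-1}}{2\pi}\,k_i$$
for every $i$. Hence $|R_O(k_i)|/(k_i\varrho(k_i))\to\infty$. ∎

Part (c) is an analogue, for rough boundary conditions, of a result of Frank and Larson for Lipschitz domains [15].
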